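\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}

\renewcommand\labelenumi{\rm (\roman{enumi})}
\renewcommand\theenumi{\rm (\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{mthm}{Theorem}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
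\theoremstyle{definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\title[Lines and flexible cones]{Lines on Fano--Mukai fourfolds of genus $10$ and flexibility of affine cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flexible affine variety, affine cone, Fano fourfold, adjoint variety}
\subjclass{Primary 14J45, 14R20; Secondary 14J35, 17B08}

\begin{document}

\begin{abstract}
Prokhorov and Zaidenberg proved that every affine cone over a Fano--Mukai fourfold of genus $10$ is flexible. We give a short proof which treats all these fourfolds at once. An explicit formula attaches $\Ga$-actions on the cone to each line on the fourfold. Flexibility then follows from the fact that a general line misses a given surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}
We work over $\CC$. For an irreducible affine variety $X$ of dimension at least two, let $\SAut(X)$ be the group of automorphisms generated by the $\Ga$-actions on $X$. One calls $X$ \emph{flexible} if this group is $k$-transitive on the smooth locus of $X$ for every $k\ge 1$. By \cite[Theorem~0.1]{AFKKZ13}, this holds if and only if the tangent space at every smooth point of $X$ is spanned by velocity vectors of $\Ga$-actions.

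The \emph{affine cone} over a smooth projective variety $V$ polarized by an ample divisor $A$ is $\Spec\bigoplus_{k\ge0}H^0(V,kA)$. Early examples of flexible cones are those over flag varieties \cite{AKZ12} and over del Pezzo surfaces of degrees $4$ and $5$ \cite{Pe13}; see \cite{CPPZ21} for a survey. Later work deals with Fano--Mukai fourfolds of genera $7$, $8$ and $9$ \cite{HoT22, HaT23} and with intersections of two quadrics \cite{ST25}.

A \emph{Fano--Mukai fourfold of genus $10$} is a smooth projective fourfold $V=V_{18}$ such that $\Pic(V)=\ZZ H$ with $H$ ample, $-K_V=2H$ and $H^4=18$. The purpose of this note is to give a new proof of the following result.

\begin{mthm}[Prokhorov--Zaidenberg {\cite[Theorem~1]{PZ23}}]
\label{mthm}
For every Fano--Mukai fourfold $V$ of genus $10$ and every ample divisor $A$ on $V$, the affine cone over $(V,A)$ is flexible.
\end{mthm}

The only earlier proof known to us is the original one. It builds on the study of cubic scrolls and automorphisms of $V$ in \cite{KR13, PZ18}, and it separates three cases, according as $\Aut^0(V)$ is $\GL_2(\CC)$, $\Gm^2$ or $\Ga\times\Gm$. In the first two cases $V$ is covered by copies of $\A^4$. In the third the available charts miss a line, and this line is covered by $\A^2$-cylinders obtained through two Sarkisov links. These coverings, which are the subject of \cite[Theorem~2]{PZ23}, yield flexibility by the criteria of \cite{Pe13, MPS18} and a variant of them.

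We neither use nor reprove the existence of such coverings. Instead, we write down $\Ga$-actions on the cone itself. Apart from textbook facts, the argument needs two results: the equivalence from \cite{AFKKZ13} stated above, and Mukai's realization of $V$ as a hyperplane section of the adjoint variety of type $G_2$. The original proof relies on both of them as well.

The idea is as follows. The cone over $(V,H)$ is cut out by a linear form $\varphi$ in the closure of the minimal nilpotent orbit. Two vectors which span a line on $V$ define, through the adjoint representation, commuting vector fields $D_1$, $D_2$ with $D_iD_j\varphi=0$ for all $i,j$. Therefore the field
\[
(D_1\varphi)\,D_2-(D_2\varphi)\,D_1
\]
is locally nilpotent and tangent to the cone. Vector fields of this shape are a classical tool for hypersurfaces in affine space; see, e.g., their use in \cite{IK12}. The facts on long root vectors and on general lines in Section~\ref{sec:lines} are also standard, cf.\ \cite{CSUW01} and \cite[II.3]{Kol96}, and we include their proofs. What seems to be new is that the lines on $V$ provide such fields, and that these fields suffice.

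Section~\ref{sec:lines} contains the preliminaries. The actions are constructed in Section~\ref{sec:actions}, and Theorem~\ref{mthm} is proved in Section~\ref{sec:flex}. The same argument applies to hyperplane sections of other adjoint varieties, see Remark~\ref{rem:adjoint}.

\section{Lines on the Fano--Mukai fourfolds $V_{18}$}
\label{sec:lines}

\subsection*{The Mukai realization}
Let $G$ be the simple algebraic group of type $G_2$, let $\fg$ be its Lie algebra, and let $\theta$ be the highest root. Choose root vectors $e_{\pm\theta}$ such that $[e_\theta,e_{-\theta}]$ is the coroot of $\theta$, and scale the Killing form so that $(e_\theta,e_{-\theta})=1$. By its invariance,
\[
(u,[v,w])=(v,[w,u])\qquad\text{for all } u,v,w\in\fg.
\]
The minimal nilpotent orbit $O=G\cdot e_\theta$ is stable under homotheties, and $T_xO=[\fg,x]$ for $x\in O$. Its projectivization is the \emph{adjoint variety} $\Omega\subset\PP(\fg)=\PP^{13}$, a homogeneous projective fivefold.

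\begin{thm}[Mukai {\cite[Theorem~2]{Muk89}}; see {\cite[Theorem~1.1]{BKM25}} for a complete proof]
\label{thm:Mukai}
Every Fano--Mukai fourfold $V$ of genus $10$ is isomorphic to a transversal hyperplane section $\Omega\cap\PP(h^\perp)$ with $0\neq h\in\fg$, in such a way that $H$ is the hyperplane class.
\end{thm}

\begin{nota}
\label{nota:cones}
We fix such a presentation of $V$ and put
\[
X^\circ=O\cap h^\perp,\qquad X=X^\circ\cup\{0\}.
\]
The variety $\Omega$ is projectively normal by the Borel--Weil theorem, and $H^1(\Omega,\mathcal O_\Omega(k))=0$ for all $k$ by Kodaira vanishing. So the restriction map $\Sym^k(h^\perp)^*\to H^0(V,kH)$ is surjective for all $k\ge0$ and bijective for $k=1$. Thus $X$ spans $h^\perp$, and for $m\ge1$ the affine cone over $(V,mH)$ is
\[
X_m=X/\mu_m,
\]
where the group $\mu_m$ of $m$th roots of unity acts by homotheties. The vertex is the unique singular point of $X_m$, since $V$ is smooth and is not a projective space.
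\end{nota}

\begin{lem}
\label{lem:Lie}
The following hold.
\begin{enumerate}
\item\label{Lie:1}
$[a,[a,z]]=-2(a,z)\,a$ for all $a\in O$ and $z\in\fg$.
\item\label{Lie:2}
If $\PP(L)$ is a line on $\Omega$, then $[L,L]=0$.
\item\label{Lie:3}
For every $x\in X^\circ$ the vectors $h$ and $[x,h]$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{Lie:1} We may assume that $a=e_\theta$ and that $z$ is a weight vector, of weight $\gamma$ say. If $\gamma\neq-\theta$, then $(a,z)=0$, and the left hand side vanishes because $\gamma+2\theta$ is higher than $\theta$. For $z=e_{-\theta}$ both sides equal $-2e_\theta$.

\ref{Lie:2} Let $a,b$ be a basis of $L$. Then $b\in T_aO=[a,\fg]$, so $[a,b]\in\CC a$ by~\ref{Lie:1}. By symmetry $[a,b]\in\CC b$. Hence $[a,b]=0$.

\ref{Lie:3} By transversality, $h$ is not orthogonal to $T_xO=[\fg,x]$, that is, $[x,h]\neq0$. Since $\ad x$ is nilpotent, $[x,h]$ is not a nonzero multiple of $h$ either.
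\end{proof}

\subsection*{Lines missing a surface}

\begin{lem}
\label{lem:lines}
For every closed subset $Z\subset V$ of dimension at most $2$ there is a line on $V$ disjoint from $Z$.
\end{lem}

\begin{proof}
We first recall why $V$ is covered by lines. Write $\theta=3\alpha+2\beta$, where $\alpha,\beta$ are the simple roots. The orbit of $e_\theta$ under the root subgroup of $-\beta$ is $e_\theta+\fg_{3\alpha+\beta}$, so $\Omega$ contains the line $\PP(\fg_\theta\oplus\fg_{3\alpha+\beta})$. The root subgroup of $-\alpha$ fixes $e_\theta$ and moves this line. By homogeneity, the lines on $\Omega$ through any point $p$ form a closed subset of positive dimension in $\PP(T_p\Omega)$. If $p\in V$, this subset meets the hyperplane $\PP(T_pV)$, which gives a line on $V$ through $p$.

Choose an irreducible family of lines covering $V$, and restrict it to a general smooth irreducible locally closed threefold $S$ in its base. We obtain a $\PP^1$-bundle $\pi\colon U\to S$ and a dominant morphism of smooth fourfolds $\psi\colon U\to V$ which embeds each fiber of $\pi$ as a line. The ramification divisor $R\sim K_U-\psi^*K_V$ is effective and has degree $-2+2=0$ on the fibers. Hence $R$ contains every fiber which it meets. After shrinking $S$ we may therefore assume that $\psi$ is \'etale. Then $\dim\psi^{-1}(Z)\le2<\dim S$, so some fiber of $\pi$ misses $\psi^{-1}(Z)$.
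\end{proof}

\begin{cor}
\label{cor:dual}
Let $y,w\in\fg$ be such that $h,y,w$ are linearly independent. Then there are a line $\PP(L)\subset V$ and a basis $a,b$ of $L$ with
\[
(a,y)=(b,w)=1,\qquad (a,w)=(b,y)=0.
\]
\end{cor}

\begin{proof}
Since $X$ spans $h^\perp$, the forms $(\,\cdot\,,y)$ and $(\,\cdot\,,w)$ cut out two distinct hyperplane sections of $V$. These are prime divisors, because $\Pic(V)=\ZZ H$. So their intersection has dimension $2$, and by Lemma~\ref{lem:lines} some line $\PP(L)\subset V$ misses it. The two forms then restrict to a basis of $L^*$. Let $a,b$ be the dual basis.
\end{proof}

\section{$\Ga$-actions on the cone attached to lines}
\label{sec:actions}
From now on we fix $m\ge1$. For $u\in\fg$ consider the linear form on $\fg$ given by
\[
f_u(x)=(h,[u,x])=(u,[x,h]).
\]

\begin{prop}
\label{prop:action}
Let $\PP(L)$ be a line on $V$, and let $a,b$ be a basis of $L$. Define a map $c\colon X\to L$ by
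\[
c(x)=f_a(x)^{m-1}\bigl(f_a(x)\,b-f_b(x)\,a\bigr).
\]
Then the formula
\[
\tau_t(x)=\exp\bigl(t\ad c(x)\bigr)\,x,\qquad t\in\CC,
\]
defines a $\Ga$-action on $X$ which commutes with $\mu_m$. Its velocity vector at $x$ is $[c(x),x]$.
\end{prop}

\begin{proof}
For any $x\in\fg$ the bilinear form $(u,v)\mapsto(h,[u,[v,x]])$ on $L$ is symmetric by Lemma~\ref{lem:Lie}\ref{Lie:2}. It vanishes for $u=v$ by Lemma~\ref{lem:Lie}\ref{Lie:1}, since $L\subset h^\perp$. So it is zero. In other words, $f_u$ vanishes on $[L,\fg]$ for every $u\in L$. Expanding the exponential we get
\begin{equation}
\label{eq:exp}
f_u\bigl(\exp(\ad v)\,x\bigr)=f_u(x),\qquad
\bigl(h,\exp(\ad v)\,x\bigr)=(h,x)+f_v(x)
\end{equation}
for all $u,v\in L$ and $x\in\fg$.

Now let $x\in X$ and $v=t\,c(x)$. The definition of $c$ gives $f_v(x)=0$, so $\tau_t(x)\in h^\perp$ by the second equality in \eqref{eq:exp}. As $\tau_t(x)$ lies in the $G$-orbit of $x$, we have $\tau_t(x)\in X$. The first equality shows that $c(\tau_t(x))=c(x)$, whence $\tau_s\circ\tau_t=\tau_{s+t}$. By Lemma~\ref{lem:Lie}\ref{Lie:1} we have $(\ad v)^3=0$, so $\tau_t(x)$ is polynomial in $(t,x)$, and its derivative at $t=0$ is $[c(x),x]$. Finally, $c$ is homogeneous of degree $m$, and so $\tau_t(\zeta x)=\zeta\,\tau_t(x)$ for $\zeta\in\mu_m$.
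\end{proof}

\section{Flexibility of affine cones over $V_{18}$}
\label{sec:flex}
For $x\in X^\circ$ let $W_x\subset T_xX$ be the span of the velocity vectors at $x$ of all $\Ga$-actions on $X$ which commute with $\mu_m$. Note that $x\in T_xX=[\fg,x]\cap h^\perp$.

\begin{prop}
\label{prop:span}
For every $x\in X^\circ$ one has $W_x+\CC x=T_xX$. If $[x,h]\notin\CC x$, then $W_x=T_xX$.
\end{prop}

\begin{proof}
Suppose that $\lambda$ is a nonzero linear form on $T_xX$ which vanishes on $W_x$. It suffices to show that $\lambda(x)\neq0$ and $[x,h]\in\CC x$. Write $\lambda=(z,\,\cdot\,)|_{T_xX}$ with $z\in\fg$.

Assume that $h$, $y=[x,h]$ and $w=[x,z]$ are linearly independent. Choose $a,b$ as in Corollary~\ref{cor:dual}. Then $f_a(x)=1$ and $f_b(x)=0$, so the action of Proposition~\ref{prop:action} has velocity vector $[b,x]$ at $x$. But
\[
\lambda([b,x])=(z,[b,x])=(b,w)=1,
\]
contrary to the choice of $\lambda$.

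In view of Lemma~\ref{lem:Lie}\ref{Lie:3}, it follows that $[x,z]=rh+s[x,h]$ for some $r,s\in\CC$. Replacing $z$ by $z-sh$ does not change $\lambda$, so we may assume that
\[
[x,z]=rh.
\]
Here $r\neq0$, for otherwise $z$ would be orthogonal to $[\fg,x]\supset T_xX$. Applying $\ad x$ and using Lemma~\ref{lem:Lie}\ref{Lie:1} we obtain
\[
-2\lambda(x)\,x=r\,[x,h]\neq0.
\]
This gives both assertions.
\end{proof}

It remains to dispose of the direction $\CC x$. A step of the same kind occurs in the proof of the criterion \cite[Theorem~5]{Pe13}.

\begin{cor}
\label{cor:span}
One has $W_x=T_xX$ for every $x\in X^\circ$.
\end{cor}

\begin{proof}
Let $N$ be the closure in $X^\circ$ of the set of points $x$ with $W_x\neq T_xX$. By Proposition~\ref{prop:span} and Lemma~\ref{lem:Lie}\ref{Lie:3}, $N$ lies in the union of the finitely many eigenspaces of $\ad h$ with nonzero eigenvalue. Each of them has codimension at least two in $\fg$, because $\dim\ker(\ad h)\ge\operatorname{rk}\fg=2$. Since $X$ is irreducible and spans a hyperplane, we get $\dim N<\dim X$.

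An automorphism $g$ of $X$ commuting with $\mu_m$ preserves the smooth locus $X^\circ$, and its differential sends $W_x$ onto $W_{g(x)}$. Hence $N$ is stable under the homotheties and under all $\Ga$-actions commuting with $\mu_m$. If $N$ were nonempty, then at a smooth point $x$ of $N$ we would have
\[
T_xN\supset W_x+\CC x=T_xX,
\]
contradicting $\dim N<\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{mthm}}]
We have $A\sim mH$ for some $m\ge1$, so the cone in question is $X_m=X/\mu_m$, see~\ref{nota:cones}. Every $\Ga$-action on $X$ commuting with $\mu_m$ descends to $X_m$. Since $\mu_m$ acts freely on $X^\circ$, the quotient map restricts to an \'etale surjection from $X^\circ$ onto the smooth locus of $X_m$. By Corollary~\ref{cor:span}, the velocity vectors of the descended actions span the tangent space at every smooth point of $X_m$. Thus $X_m$ is flexible by \cite[Theorem~0.1]{AFKKZ13}.
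\end{proof}

\begin{rem}
\label{rem:adjoint}
Let $\fg$ be simple of type $B_n$ ($n\ge3$), $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ or $F_4$. Its adjoint variety has dimension at least $7$, its Picard group is generated by the hyperplane class, and the lines through any of its points form a family of positive dimension. Hence a smooth hyperplane section $V$ is covered by lines, and $\Pic(V)=\ZZ H$ by the Lefschetz theorem. A line through a very general point of $V$ is free, and a general deformation of a free line misses a given closed subset of codimension two \cite[II.3.11, II.3.7]{Kol96}. With this in place of Lemma~\ref{lem:lines}, the rest of the proof is unchanged. So all affine cones over $V$ are flexible in these cases too.
\end{rem}

\begin{thebibliography}{AFKKZ13}

\bibitem[AFKKZ13]{AFKKZ13}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, and M.~Zaidenberg,
\emph{Flexible varieties and automorphism groups},
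Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[AKZ12]{AKZ12}
I.~Arzhantsev, K.~Kuyumzhiyan, and M.~Zaidenberg,
\emph{Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity},
Sb. Math. \textbf{203} (2012), 923--949.

\bibitem[BKM25]{BKM25}
A.~Bayer, A.~Kuznetsov, and E.~Macr\`i,
\emph{Mukai models of Fano varieties},
arXiv:2501.16157.

\bibitem[CPPZ21]{CPPZ21}
I.~Cheltsov, J.~Park, Yu.~Prokhorov, and M.~Zaidenberg,
\emph{Cylinders in Fano varieties},
EMS Surv. Math. Sci. \textbf{8} (2021), 39--105.

\bibitem[CSUW01]{CSUW01}
A.~M.~Cohen, A.~Steinbach, R.~Ushirobira, and D.~Wales,
\emph{Lie algebras generated by extremal elements},
J. Algebra \textbf{236} (2001), 122--154.

\bibitem[HaT23]{HaT23}
N.~T.~A.~Hang and H.~L.~Truong,
\emph{The affine cones over Fano--Mukai fourfold of genus $7$ are flexible},
arXiv:2304.02293.

\bibitem[HoT22]{HoT22}
M.~Hoff and H.~L.~Truong,
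\emph{Flexibility of affine cones over Mukai fourfolds of genus $g\ge7$},
arXiv:2208.09109.

\bibitem[IK12]{IK12}
B.~Ivarsson and F.~Kutzschebauch,
\emph{Holomorphic factorization of mappings into $\mathrm{SL}_n(\CC)$},
Ann. of Math. (2) \textbf{175} (2012), 45--69.

\bibitem[KR13]{KR13}
M.~Kapustka and K.~Ranestad,
\emph{Vector bundles on Fano varieties of genus ten},
Math. Ann. \textbf{356} (2013), 439--467.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar,
\emph{Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. (3), vol.~32, Springer, 1996.

\bibitem[MPS18]{MPS18}
M.~Micha{\l}ek, A.~Perepechko, and H.~S\"u{\ss},
\emph{Flexible affine cones and flexible coverings},
Math. Z. \textbf{290} (2018), 1457--1478.

\bibitem[Muk89]{Muk89}
S.~Mukai,
\emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$},
Proc. Natl. Acad. Sci. USA \textbf{86} (1989), 3000--3002.

\bibitem[Pe13]{Pe13}
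A.~Perepechko,
\emph{Flexibility of affine cones over del Pezzo surfaces of degree $4$ and $5$},
Funct. Anal. Appl. \textbf{47} (2013), 284--289.

\bibitem[PZ18]{PZ18}
Yu.~Prokhorov and M.~Zaidenberg,
\emph{Fano--Mukai fourfolds of genus $10$ as compactifications of $\CC^4$},
Eur. J. Math. \textbf{4} (2018), 1197--1263.

\bibitem[PZ23]{PZ23}
Yu.~Prokhorov and M.~Zaidenberg,
\emph{Affine cones over Fano--Mukai fourfolds of genus $10$ are flexible},
in: The Art of Doing Algebraic Geometry, Trends Math., Birkh\"auser, 2023; arXiv:2005.12092.

\bibitem[ST25]{ST25}
K.~Shakhmatov and H.~L.~Truong,
\emph{Flexibility of affine cones over a smooth complete intersection of two quadrics},
arXiv:2512.05219.

\end{thebibliography}

\end{document}
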